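# The Onset of Electroconvection in a Magnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when an applied voltage $V$ destabilizes a conducting thin film in a transverse magnetic field $B$. On every smooth bounded domain, all solutions relax to one steady state if $BV$ is below a constant independent of $B$. In a thin annulus, the conduction state is unstable whenever $BV$ exceeds a second such constant, and rotating convective patterns bifurcate from it. The critical voltage there is thus comparable to $1/B$ at every field strength. In an arbitrary simply connected domain with any nonconstant boundary potential, the same law holds for bounded $B$, and at high voltage the global attractor has dimension at least $c(BV)^{2/3}$. This last result comes from a count of unstable eigenvalues by regularized determinants, which needs no symmetry and no boundary layer analysis.

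## 1. Introduction

A weakly conducting fluid film fills a bounded connected domain $\Omega\subset\mathbb R^2$ with smooth boundary. Electrodes on $\partial\Omega\times\mathbb R$ impose the potential $V\varphi(x)$, where $V\ge0$ and $\varphi\in C^\infty(\overline\Omega)$ is harmonic and nonconstant. The surface charge density $q$ generates a three-dimensional potential whose trace on the film is $\Lambda^{-1}q$, with $\Lambda$ the square root of the Dirichlet Laplacian. A constant magnetic field $(0,0,B)$ crosses the film. A reflection of the plane reverses its sign, so we take $B\ge0$.

Let $u$ be the velocity, $u^\perp=(-u_2,u_1)$, $\omega=\nabla^\perp\cdot u$ and $R=\nabla\Lambda^{-1}$. With unit conductivity and permittivity, the electric field and the Ohmic current are
$$E=-Rq-V\nabla\varphi,\qquad J=E-Bu^\perp .$$
Conservation of charge and balance of momentum give
$$
\begin{aligned}
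&\partial_tq+u\cdot\nabla q+\Lambda q+B\omega=0,\\
&\partial_tu+u\cdot\nabla u+\nabla p-\nu\Delta u=qJ-BJ^\perp,\\
&\nabla\cdot u=0,\qquad (q,u)|_{\partial\Omega}=0 .
\end{aligned}\tag{1.1}
$$

Constantin, Elgindi, Ignatova and Vicol [9] introduced this electrode configuration for $B=0$ and proved global regularity. They noted that the applied potential might affect stability, and then set it to zero. Finite-dimensional attractors for forced versions were obtained in [4, 5], and the porous medium variants are treated in [1, 2]. The closest work is that of Abdo, Germany and Lin [3], who proved global well-posedness and exponential decay for (1.1) with $V=0$ and arbitrary $B$. Both [1] and [3] are motivated by experiments in which a magnetic field raises the voltage needed for convection. To our knowledge, no instability has been proved for (1.1), and the dependence of the threshold on $B$ was unknown. Numerical stability analyses exist for films between coplanar electrodes with $B=0$ [11, 12], and for an electromagnetically driven electrolyte film [19].

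We show that the onset is governed by the product $BV$. When a steady conduction state is specified, let $V_c(B)$ be the infimum of the voltages at which it has an eigenvalue with positive real part.

1. *Every domain.* If $BV\le c_0$, one steady state attracts all solutions exponentially (Theorem 4.2). In particular, no voltage produces convection when $B=0$.

2. *Thin annuli.* The conduction state is linearly and nonlinearly unstable whenever $BV\ge C_0$ (Theorem 6.1). Hence
$$\frac{c_0}{B}\le V_c(B)\le\frac{C_0}{B}\qquad\text{for all }B>0. \tag{1.2}$$
Rigidly rotating, non-axisymmetric solutions exist at voltages of this size (Theorem 6.4).

3. *Every simply connected domain and every $\varphi$.* If $V\ge C(B^{-1}+B^2)$, the rest state has at least $c(BV)^{2/3}$ unstable eigenvalues, and the global attractor has at least that dimension (Theorem 5.1). Thus (1.2) holds for $0<B\le1$ in all these geometries.

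In these regimes the magnetic field is the cause of convection. In a thin annulus, an arbitrarily small voltage suffices once the field is strong enough. This does not contradict the experiments, since (1.1) has no director field and its electrodes are idealized. We do not determine the behavior of $V_c(B)$ as $B\to\infty$ in simply connected domains.

The mechanism is a feedback loop. Vorticity creates charge through the term $B\omega$, and the applied field acts on that charge to create vorticity. For a uniform applied field in the plane, the dispersion relation at rest is
$$(\lambda+|k|)(\lambda+\nu|k|^2)+B^2\lambda=iBV\,k^\perp\cdot\nabla\varphi ,$$
which has growing roots. This alone proves nothing on a bounded domain, because growing wave packets travel and may be absorbed at the boundary. We therefore compute the regularized determinant of the feedback operator far from the spectrum, where only interior information is needed. Its rescaled logarithm converges to a function with a singularity in the right half-plane, and that singularity forces many zeros. Sjöstrand [21] used analytic singularities of traces in a similar way to produce resonances. See [8] for regularized determinants in that setting and [23] for related arguments on Toeplitz matrices. Bounding attractor dimension from below by an unstable manifold is classical [7]. For no-slip Navier–Stokes flows this was done in [17] with specially constructed body forces.

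In the annulus the conduction state carries an azimuthal jet, and the difficulty is uniformity in $B$. For bounded $B$ we find an instability of Rayleigh–Taylor type at the center of the jet. As $B\to\infty$ the problem reduces to a surface quasigeostrophic (SQG) shear flow, in analogy with the limit found in [1]. We prove that this flow is unstable by Tollmien's method of perturbing a neutral mode. See [18] for that method in the Euler equations and [13] for an unstable periodic SQG flow.

Section 2 collects the background. Section 3 contains the determinant argument. Section 4 treats global dynamics and stability, and Sections 5 and 6 prove the instability theorems. The appendices contain the trace computation, a lemma on persistence of eigenvalues, and a topological lemma.

## 2. Preliminaries

**Notation.** We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ inner product and norm, and set $G=BV$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $\Omega,\varphi,\nu$. Spaces are complexified in spectral questions, and eigenvalues are counted with algebraic multiplicity.

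**Operators and Spaces.** Let $H$ be the space of divergence-free $L^2$ fields tangent to $\partial\Omega$, let $\mathbb P$ be the projection onto $H$, and let $A$ be the Stokes operator. Its eigenvalues satisfy $\mu_j\ge cj$, and $\|A^{1/2}u\|=\|\nabla u\|=\|\omega\|$. We have $\mathcal D(\Lambda)=H^1_0$ and $\mathcal D(\Lambda^{1/2})\subset L^4$. The operator $R$ is isometric on $L^2$ and bounded on $L^4$ (see [9]). Put
$$X=L^2\times H,\quad \mathcal D=H^1_0\times\mathcal D(A),\quad Z=L^4\times\mathcal D(A^{1/2}),\quad Z_0=\mathcal D(\Lambda^{1/2})'\times H .$$
The operator $S=\operatorname{diag}(\Lambda,\nu A)$ is positive and self-adjoint on $X$, with domain $\mathcal D$.

**Two Commutator Bounds.** Let $v\in W^{1,4}$ be real, divergence-free and tangent to $\partial\Omega$, and let $\eta$ be a real Lipschitz function. For $f\in H_0^1$,
$$|\operatorname{Re}(v\cdot\nabla f,\Lambda f)|\le C\|\nabla v\|_{L^4}\|\Lambda^{1/2}f\|\,\|\Lambda f\|,\tag{2.1}$$
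$$|\operatorname{Im}(\Lambda f,\eta f)|\le \|\nabla\eta\|_{L^\infty}\|\Lambda^{1/2}f\|\,\|\Lambda^{-1/2}f\|.\tag{2.2}$$
Both follow by harmonic extension, as in [10]. By density we may take $f$ to be a finite sum of eigenfunctions. Let $F=e^{-z\Lambda}f$ on $\Omega\times(0,\infty)$. The functions $v\cdot\nabla F$ and $\eta F$ vanish on the lateral boundary. Green's formula therefore turns the two quantities to be estimated into
$$\operatorname{Re}\iint\partial_iv_j\,\partial_jF\,\partial_i\bar F\qquad\text{and}\qquad \operatorname{Im}\iint\bar F\,\nabla\eta\cdot\nabla F .$$
Apply Hölder's inequality, $\|\nabla F\|_{L^4}\le C\|\Lambda^{3/2}F\|$, and $\int_0^\infty\|\Lambda^sF\|^2dz=\frac12\|\Lambda^{s-1/2}f\|^2$.

**Determinants.** Let $\mathcal S_p$ denote the Schatten classes. If $K(z)$ is holomorphic with values in $\mathcal S_4$, then $D=\det_4(I-K)$ is holomorphic, and [20, Chapter 9]
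$$\log|D|\le C\|K\|_{\mathcal S_4}^4,\qquad D=\exp\Big(-\sum_{n\ge4}\tfrac1n\operatorname{Tr}K^n\Big)\ \text{ if }\|K\|<1. \tag{2.3}$$
The zeros of $D$ are the points where $I-K(z)$ is not invertible, and their orders are the multiplicities of Gohberg and Sigal [14]. These multiplicities are unchanged by invertible holomorphic factors. For a family $z-L$ they are the algebraic multiplicities.

**Subharmonic Functions.** Consider a sequence of subharmonic functions on a connected open set, locally uniformly bounded above. Either it tends to $-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function [15, Theorem 4.1.9].

## 3. Zeros of a Regularized Determinant

For $h,\beta\in(0,1]$ and $\operatorname{Re}z>0$, define on $L^2(\Omega)$
$$K(z)q=\Big(z+\frac{h^2}\nu\Lambda\Big)^{-1}h\nabla^\perp\cdot(z+\beta+h^2A)^{-1}\,\mathbb P\Big(q\nabla\varphi-\frac{\beta h}{\nu}R^\perp q\Big).\tag{3.1}$$
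This is the feedback loop of the introduction in rescaled variables. The $j$-th singular value of $hA^{1/2}(z+\beta+h^2A)^{-1}$ is at most $C(|z|+h^2j)^{-1/2}$. Hence
$$\|K(z)\|\le C|z|^{-3/2},\qquad \|K(z)\|_{\mathcal S_3}^3\le Ch^{-2}|z|^{-7/2}.\tag{3.2}$$

**Proposition 3.1 (Trace Asymptotics).** *Let $z>0$ and $m\ge2$. As $(h,\beta)\to0$,*
$$h^2\operatorname{Tr}K(z)^{2m}\to\frac{z}{2\pi(m-1)}\int_\Omega\Big(-\frac{|\nabla\varphi|^2}{4z^3}\Big)^mdx,\qquad h^2\operatorname{Tr}K(z)^{2m+1}\to0 .$$

Appendix A contains the proof. Set $M=\max_{\overline\Omega}|\nabla\varphi|$.

**Theorem 3.2 (Number of Zeros).** *Let $0<\gamma<(M^2/32)^{1/3}$. There is $\varepsilon>0$ such that, for $h,\beta\le\varepsilon$, the number $N$ of zeros of $D=\det_4(I-K)$ in $\{\operatorname{Re}z>\gamma\}$ satisfies $\varepsilon\le h^2N\le\varepsilon^{-1}$.*

*Proof.* It suffices to show that every sequence $(h,\beta)\to0$ has a subsequence along which $h^2N$ stays between two positive constants.

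**Step 1. The limit for large $z$.** The series
$$f(w)=\sum_{m\ge2}\frac{w^m}{m(m-1)}\int_\Omega|\nabla\varphi|^{2m}dx$$
has positive coefficients and radius of convergence $M^{-2}$. By Pringsheim's theorem it is singular at $w=M^{-2}$. Put $z_*=e^{i\pi/3}(M^2/4)^{1/3}$, so that $\operatorname{Re}z_*>\gamma$. Then
$$F(z)=-\frac z{4\pi}f\Big(-\frac1{4z^3}\Big)$$
is holomorphic for $|z|>|z_*|$ and cannot be continued across $z_*$.

Choose $r_0>|z_*|$ so that $\|K(z)\|\le\frac12$ for $|z|\ge r_0$. In that region (3.2) gives $h^2|\operatorname{Tr}K^n|\le C2^{-n}$. By (2.3), Proposition 3.1 and Vitali's theorem, $h^2\log D\to F$ locally uniformly on $\{\operatorname{Re}z>0,\ |z|>r_0\}$.

**Step 2. The limit in the half-plane.** The functions $h^2\log|D|$ are subharmonic on $\{\operatorname{Re}z>0\}$. By (2.3) and (3.2) they are bounded above by $C|z|^{-5}$, and by Step 1 they do not tend to $-\infty$. A subsequence therefore converges in $L^1_{\rm loc}$ to a subharmonic function $v$, with $v=\operatorname{Re}F$ for $|z|>r_0$.

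Along this subsequence, $h^2$ times the counting measure of the zeros converges vaguely to $\frac1{2\pi}\Delta v$. The zeros being counted lie in the compact set $\{\operatorname{Re}z\ge\gamma,\ |z|\le r_0\}$, so $\limsup h^2N<\infty$.

Suppose that $\liminf h^2N=0$. Then $v$ is harmonic on $\{\operatorname{Re}z>\gamma\}$, so it is the real part of a holomorphic function there. Up to an imaginary constant, this function equals $F$ for large $z$. It then equals $F$ on the whole connected set $\{\operatorname{Re}z>\gamma,\ |z|>|z_*|\}$. This continues $F$ across $z_*$, a contradiction. ∎

## 4. Global Dynamics and Stability at Low Voltage

We first extend the solution theory of [3] to $V>0$.

**Theorem 4.1 (Global Attractor).** *For all $B,V\ge0$ and all data in $Z$, system (1.1) has a unique global solution in*
$$L^\infty_{\rm loc}([0,\infty);Z)\cap L^2_{\rm loc}\big([0,\infty);\mathcal D(\Lambda^{1/2})\times\mathcal D(A)\big).$$
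*It is bounded in $Z$. The union $\mathcal A$ of all complete trajectories bounded in $Z$ is compact in $Z_0$ and attracts the bounded subsets of $Z$ in the norm of $Z_0$.*

*Proof.* Constants in this proof may depend on $B$ and $V$. The voltage adds only the affine force $-Vq\nabla\varphi+G\nabla^\perp\varphi$ to the system in [3]. Solutions are constructed as there, by adding a diffusion $\eta\Delta q$ and letting $\eta\to0$. In the energy estimates of this section the added term has the dissipative sign up to $O(\eta)$, so we omit it.

**Step 1. Energy.** We use Hopf's cutoff method. For any $\epsilon>0$, multiplying $\varphi$ by a logarithmic cutoff gives a smooth $\tilde\varphi$ that equals $\varphi$ near $\partial\Omega$ and satisfies $|\nabla\tilde\varphi|\le\epsilon/\operatorname{dist}(\cdot,\partial\Omega)$. Test (1.1) with $\zeta=\Lambda^{-1}q+V(\varphi-\tilde\varphi)$ and with $u$. Since $\partial_tq=-\nabla\cdot(qu+J)$ and $\nabla\zeta=-E-V\nabla\tilde\varphi$,
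$$\frac12\frac d{dt}\big(\|\Lambda^{1/2}\zeta\|^2+\|u\|^2\big)+\nu\|\nabla u\|^2+\|J\|^2=-V(qu+J,\nabla\tilde\varphi).$$
The fields $Rq$ and $\nabla\varphi$ are orthogonal, so $\|q\|\le\|E\|\le\|J\|+B\|u\|$. Hardy's inequality bounds the right side by $C\epsilon\|q\|\|\nabla u\|+C_\epsilon\|J\|$. For small $\epsilon$, the quantity $y=\|\Lambda^{1/2}\zeta\|^2+\|u\|^2$ thus obeys $y'+cy+c\|\nabla u\|^2\le C$.

**Step 2. An absorbing ball in $Z$.** Testing the charge equation with $q$ gives $\frac d{dt}\|q\|^2+\|\Lambda^{1/2}q\|^2\le C\|\nabla u\|^2$. Next we test it with $q^3$. The Córdoba–Córdoba inequality $2q\Lambda q\ge\Lambda(q^2)$ of [10] gives $(\Lambda q,q^3)\ge c\|q\|_{L^8}^4$, while $|(\omega,q^3)|\le\|\omega\|\|q\|_{L^4}\|q\|_{L^8}^2$. Hence
$$\frac d{dt}\|q\|_{L^4}^2+c\|q\|_{L^4}^2\le C\|\nabla u\|^2 .$$
Testing the momentum equation with $Au$ gives
$$\frac d{dt}\|\nabla u\|^2+\nu\|Au\|^2\le C\|u\|^2\|\nabla u\|^4+C(1+\|q\|_{L^4}^4)(1+\|\nabla u\|^2).$$
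Step 1 and the uniform Grönwall lemma yield the stated regularity and an absorbing ball in $Z$.

**Step 3. Differences.** Let $(\bar q,\bar u)$ and $(\bar q+q,\bar u+u)$ be solutions. Let $\bar J$ be the Ohmic current of the first, and put $j=-Rq-Bu^\perp$. Test the equations for the difference with $\Lambda^{-1}q$ and $u$. The terms containing $(\bar q+q)u\cdot Rq$ cancel, leaving
$$\frac12\frac d{dt}\big(\|\Lambda^{-1/2}q\|^2+\|u\|^2\big)+\nu\|\nabla u\|^2+\|j\|^2=(q\bar J,u)+(q\bar u,Rq)-(u\cdot\nabla\bar u,u).\tag{4.1}$$
By (2.1) with $f=\Lambda^{-1}q$, we have $|(q\bar u,Rq)|\le C\|A\bar u\|\|\Lambda^{-1/2}q\|\|q\|$. Also $\|q\|\le\|j\|+B\|u\|$, and $\bar J$ is bounded in $L^4$. The inequalities of Ladyzhenskaya and Grönwall now give uniqueness, and continuous dependence in $Z_0$ on bounded subsets of $Z$. Closed balls of $Z$ are compact in $Z_0$, so the usual construction of the attractor applies [22, Theorem I.1.1]. ∎

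**Theorem 4.2 (No Convection at Low Voltage).** *There is $c_0=c_0(\Omega,\varphi,\nu)>0$ with the following property. If $BV\le c_0$, then (1.1) has a steady state in $\mathcal D$ to which every solution converges exponentially in $X$. The linearization at this state has no eigenvalue with $\operatorname{Re}\lambda\ge0$.*

*Proof.* If $B=0$, then $\|q\|$ decays exponentially, and (4.1) with $(\bar q,\bar u)=0$ gives the decay of $u$. Assume $B>0$.

**Step 1. The steady state.** Let $\Pi$ be the orthogonal projection of $H$ onto its finite-dimensional subspace $\mathcal H$ of curl-free fields. Then $u=\Pi u-\nabla^\perp\Lambda^{-2}\omega$, and $f=\mathbb P\nabla^\perp\varphi$ belongs to $\mathcal H$. With $\bar q=B\theta$, the steady equations are equivalent to
$$
\begin{aligned}
\Lambda\theta&=-\nabla^\perp\cdot\bar u-\bar u\cdot\nabla\theta,\\
(\nu A+B^2\Pi)\bar u&=Gf-\mathbb P\big[G\theta\nabla\varphi+\bar u\cdot\nabla\bar u+B^2\theta(R\theta+\bar u^\perp)+B^2\nabla^\perp\Lambda^{-2}(\bar u\cdot\nabla\theta)\big].
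\end{aligned}
$$
Let $T=(\nu A+B^2\Pi)^{-1}$. The operator $\Gamma=\Pi(\nu A)^{-1}|_{\mathcal H}$ is positive definite, and
$$T|_{\mathcal H}=(\nu A)^{-1}(I+B^2\Gamma)^{-1},\qquad T=(I-B^2T\Pi)(\nu A)^{-1}.$$
As maps from $H$ to $\mathcal D(A)$, these satisfy $\|T\Pi\|\le C/(1+B^2)$ and $\|T\|\le C$.

Apply $T$ to the second equation and insert the result in the term $\nabla^\perp\cdot\bar u$ of the first. This gives an equation $w=w_0+\ell(w)+b_0(w,w)$ for $w=(\theta,\bar u)\in\mathcal D$, with $\ell$ linear, $b_0$ bilinear, and
$$\|w_0\|_{\mathcal D}\le \frac{CG}{1+B^2},\qquad\|\ell\|\le CG,\qquad\|b_0\|\le C(1+B^2).$$
For small $G$ the contraction principle gives a solution with
$$\|(\theta,\bar u)\|_{\mathcal D}\le\frac{CG}{1+B^2},\qquad\text{and hence}\qquad\|\bar J\|_{L^4}\le CV.\tag{4.2}$$

**Step 2. Convergence.** Let $(q,u)$ be a perturbation of any size, and set $\sigma=q/B$. By (4.2), the right side of (4.1) is at most $CG(\|\sigma\|^2+\|\nabla u\|^2)$. Moreover,
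$$\partial_t\sigma+(\bar u+u)\cdot\nabla\sigma+\Lambda\sigma=-\omega-u\cdot\nabla\theta .$$
Since $|(u\cdot\nabla\theta,\sigma)|\le C\|\nabla u\|\|\Lambda^{1/2}\sigma\|$, we obtain $\frac d{dt}\|\sigma\|^2+\|\Lambda^{1/2}\sigma\|^2\le C_1\|\nabla u\|^2$. For small $G$, the functional $Y=\|\Lambda^{-1/2}q\|^2+\|u\|^2+\frac\nu{C_1}\|\sigma\|^2$ therefore satisfies
$$Y'\le-c\big(\|\nabla u\|^2+\|\sigma\|^2\big)\le-\frac{c}{1+B^2}Y .$$
The linearized equations obey the same inequality. ∎

Now let $(\bar q,\bar u)\in\mathcal D$ be a steady state with $\bar q$ bounded and $\bar u,\bar J$ smooth on $\overline\Omega$. A perturbation $w=(q,u)$ solves $\partial_tw=Lw+b(w,w)$, where $b:\mathcal D\times\mathcal D\to X$ is bounded and bilinear, and
$$Lw=-Sw+\Big(-B\omega-\bar u\cdot\nabla q-u\cdot\nabla\bar q,\ \ \mathbb P\big[q\bar J+\bar qj-Bj^\perp-\bar u\cdot\nabla u-u\cdot\nabla\bar u\big]\Big).$$
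We treat $\bar u\cdot\nabla q$ by (2.1). Each of the other terms in parentheses has norm at most $\epsilon\|Sw\|+C_\epsilon\|w\|$. With a constant depending on the state, we get
$$\operatorname{Re}(-Lw,Sw)\ge\tfrac12\|Sw\|^2-C\|w\|^2.\tag{4.3}$$
Apply the Lax–Milgram lemma to the form $((\lambda-L)w,S\tilde w)$ on $\mathcal D$. For large $\operatorname{Re}\lambda$, it shows that $\lambda-L$ is invertible and $\|Sw\|+|\lambda|\|w\|\le C\|(\lambda-L)w\|$. So $L$ is sectorial with compact resolvent.

**Lemma 4.3 (Unstable Manifold).** *If $L$ has $N\ge1$ eigenvalues with positive real part, then $\mathcal A$ has Hausdorff dimension at least $N$ in $Z_0$. The steady state is also nonlinearly unstable: there are solutions starting arbitrarily close to it in $\mathcal D$ that leave a fixed neighborhood of it in $Z_0$.*

*Proof.* Let $X_+$ be the real spectral subspace of these eigenvalues, and let $\gamma>0$ be smaller than their real parts. The resolvent is bounded from $X$ to $\mathcal D$ uniformly on $\operatorname{Re}\lambda=\gamma$. By extension to $\mathbb R$ and the Fourier transform in time, $\partial_t-L$ has a bounded right inverse
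$$\mathcal T:e^{\gamma t}H^1(-\infty,0;X)\to e^{\gamma t}H^1(-\infty,0;\mathcal D).$$
The map $b$ is bounded and bilinear from the second space to the first. For small $\xi\in X_+$, the implicit function theorem therefore solves $w=e^{tL}\xi+\mathcal Tb(w,w)$.

These solutions tend to zero in $\mathcal D$ as $t\to-\infty$ and remain bounded for $t>0$ by Theorem 4.1. So $(\bar q,\bar u)+w(0)\in\mathcal A$. The smooth map $\xi\mapsto w(0)=\xi+O(|\xi|^2)$ is bi-Lipschitz into $Z_0$ near the origin. Both claims follow. ∎

## 5. Instability in Simply Connected Domains

Assume that $\nabla\varphi$ has zero flux through each component of $\partial\Omega$. This is automatic when $\Omega$ is simply connected. Then $\nabla^\perp\varphi$ is a gradient, and the rest state $(q,u)=0$ solves (1.1) for all $B$ and $V$.

**Theorem 5.1.** *Let $0<\gamma<\big(M^2/(32\nu)\big)^{1/3}$. There is $C=C(\Omega,\varphi,\nu,\gamma)$ such that, whenever $B>0$ and $V\ge C(B^{-1}+B^2)$, the linearization at rest satisfies*
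$$C^{-1}(BV)^{2/3}\le\#\big\{\text{eigenvalues with }\operatorname{Re}\lambda>\gamma(BV)^{2/3}\big\}\le C(BV)^{2/3}.$$
*In particular, the rest state is nonlinearly unstable and $\dim\mathcal A\ge C^{-1}(BV)^{2/3}$.*

*Proof.* The eigenvalue problem is
$$(\lambda+\Lambda)q+B\omega=0,\qquad(\lambda+B^2+\nu A)u+\mathbb P(Vq\nabla\varphi-BR^\perp q)=0 .$$
Set
$$h=\Big(\frac{\nu^2}G\Big)^{1/3},\qquad\beta=\frac{B^2h^2}\nu=\nu^{1/3}\Big(\frac{B^2}V\Big)^{2/3},\qquad\lambda=\frac{\nu z}{h^2},\qquad v=\frac{Bh}\nu u .$$
The problem becomes
$$\Big(z+\frac{h^2}\nu\Lambda\Big)q+h\nabla^\perp\cdot v=0,\qquad(z+\beta+h^2A)v+\mathbb P\Big(q\nabla\varphi-\frac{\beta h}\nu R^\perp q\Big)=0 .$$
Both diagonal entries are invertible for $\operatorname{Re}z>0$. Eliminating $v$ shows that $\lambda-L$ equals $(I-K(z))\oplus I$ up to invertible holomorphic factors, with $K$ as in (3.1). The unstable eigenvalues thus correspond, with multiplicity, to the zeros of $D$.

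The hypothesis on $V$ makes $h$ and $\beta$ small, and $\lambda=\nu^{-1/3}G^{2/3}z$. Theorem 3.2 and Lemma 4.3 finish the proof. ∎

## 6. Instability and Rotating Waves in Thin Annuli

In polar coordinates $(r,\vartheta)$, let
$$\Omega=\{\delta^{-1}<r<\delta^{-1}+1\},\qquad\varphi=\delta^{-1}\log(\delta r).$$
In this section $x=r-\delta^{-1}\in(0,1)$ and $\rho=1+\delta x$. Define radial functions $U,W,\Theta$ by
$$W=\rho^{-1}(\rho U)',\qquad W'=-2/\rho,\qquad U(0)=U(1)=0,\qquad\Theta=-\Lambda^{-1}W .$$
Put $\bar U=\int_0^1U\,dx\big/\int_0^1\rho^{-1}dx$. The conduction state is
$$\bar u=gUe_\vartheta,\qquad\bar q=Bg\Theta,\qquad g=\frac{G}{2\nu+\bar UB^2}.\tag{6.1}$$
Indeed, its current is radial and divergence-free, and integration across the gap gives $\bar J=-\frac{2\nu g}{B\rho}e_r$. The Lorentz force $-B\bar J^\perp$ then balances viscosity, and the remaining forces are radial gradients. When $G\le c_0$, this must be the state of Theorem 4.2.

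**Theorem 6.1.** *There are $\delta_0,C_0>0$, depending only on $\nu$, such that for $\delta\le\delta_0$ and all $B,V$ with $BV\ge C_0$, the state (6.1) has an eigenvalue with positive real part and is nonlinearly unstable.*

We look for perturbations
$$q=B\sigma(x)e^{im\vartheta+gst},\qquad u=\nabla^\perp\big(\psi(x)e^{im\vartheta+gst}\big),\qquad m\ge1,\quad\psi\in H^2_0(0,1).$$
Let $k=m\delta$. On this mode $\Delta=\rho^{-1}\partial_x\rho\,\partial_x-k^2\rho^{-2}$, and inner products carry the weight $\rho$. Put
$$a=s+ikU/\rho,\qquad\tau=ik\Theta'/\rho,\qquad\chi=\Lambda^{-1}\sigma-\psi,$$
so that $j=-B\nabla\chi$. Since $m\ne0$, the momentum equation is equivalent to its curl. The eigenvalue problem becomes
$$
\begin{aligned}
a\sigma-\tau\psi&=g^{-1}\Delta\chi,\\
a\Delta\psi+2ik\rho^{-2}(\psi-\nu\sigma)+B^2\tau\chi&=g^{-1}\big(\nu\Delta^2\psi+B^2\Delta\chi\big).
\end{aligned}\tag{6.2}
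$$

These objects also make sense for $\delta=0$ and real $k\ge0$. Conjugation by $\rho^{1/2}$ turns $-\Delta$ into $-\partial_x^2+(k^2-\delta^2/4)\rho^{-2}$, and positive operators satisfy $\|T_1^{1/2}-T_2^{1/2}\|\le\|T_1-T_2\|^{1/2}$. Consequently $\Lambda:H_0^1\to L^2$ and its inverse are norm continuous in $(\delta,k)$, and $\tau$ is continuous in $L^2$.

At $\delta=0$ we have $W=1-2x=\sum_{n\ge1}\frac2{\pi n}\sin2\pi nx$. Therefore
$$U=x(1-x),\qquad\Theta'=-\frac2\pi\sum_{n\ge1}\frac{\cos2\pi nx}n=\frac2\pi\log(2\sin\pi x).\tag{6.3}$$
We first show that two limiting problems are unstable.

**Lemma 6.2 (Bounded Fields).** *Let $\delta=0$ and $B\ge0$. For large $k$, system (6.2) with zero right-hand sides has a nonzero solution in $L^2\times H_0^1$ with $\operatorname{Re}s>0$.*

*Proof.* Eliminating $\sigma=\tau\psi/a$ gives
$$-\psi''+k^2\Big(1-\frac{2\nu\Theta'}{a^2}\Big)\psi=\frac{2ik}a\psi+\frac{B^2\tau}a\Big(\Lambda^{-1}\frac{\tau\psi}a-\psi\Big).$$
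Let $s_0=(2\nu\Theta'(\frac12))^{1/2}$ and $\epsilon=k^{-1/2}$. Set
$$x=\tfrac12+k^{-3/4}y,\qquad s=s_0(1+\epsilon\zeta)-ik/4,$$
with $\zeta$ in a fixed large disk centered at the origin. Then $a=s_0(1+\epsilon\zeta-it)$, where $t=\epsilon y^2/s_0$. Dividing by $k^{3/2}$ yields
$$-\psi_{yy}+P_k\psi=\mathcal E_k\psi,\qquad P_k=\frac1\epsilon\Big(1-\frac{\Theta'(x)/\Theta'(\frac12)}{(1+\epsilon\zeta-it)^2}\Big).$$

Where $|x-\frac12|>\frac13$ we have $|a|\ge ck$. Also $\|\Theta'\|_{L^2(dy)}\le Ck^{3/8}$, so multiplication by $\Theta'/a$ is uniformly bounded from $H^1(dy)$ to $L^2(dy)$. Since $\|\Lambda^{-1}\|\le1/k$, the form of $\mathcal E_k$ is $O(\epsilon)$ on $H^1(dy)$. So is the form of $P_k-\epsilon^{-1}$ restricted to this outer region.

Where $|x-\frac12|\le\frac13$, the ratio $\Theta'(x)/\Theta'(\frac12)$ lies in $[0,1]$. There
$$\sqrt2\operatorname{Re}(e^{i\pi/4}P_k)\ge\frac1\epsilon\Big(1-\frac{(1-2t-t^2)_+}{(1+t^2)^2}\Big)-C\ge\frac{\min(2t,1)}\epsilon-C .$$
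After multiplication by $e^{i\pi/4}$, the forms thus satisfy hypothesis (a) of Lemma B.1, with $\mathcal Y=L^2(\mathbb R)$ and
$$\|\psi\|_k^2=\int|\psi_y|^2+\big(1+\min(y^2,\epsilon^{-1})\big)|\psi|^2\,dy .$$
Sequences bounded in these norms as $k\to\infty$ are precompact in $L^2(\mathbb R)$, and $P_k\to2\zeta-2iy^2/s_0$ locally uniformly. This gives (b). The limit form is coercive for large positive $\zeta$, which gives (c).

The limit equation has the solution $e^{-\kappa y^2/2}$ at $\zeta=-\kappa/2$, where $\kappa=e^{-i\pi/4}(2/s_0)^{1/2}$. Lemma B.1 provides an eigenvalue in the disk for all large $k$, and then $\operatorname{Re}s=s_0+O(\epsilon)>0$. ∎

**Lemma 6.3 (The SQG Jet).** *Let $\delta=0$. For some $k>0$, the equation $a\Lambda\phi=\tau\phi$ has a nonzero solution in $\mathcal D(\Lambda^{1/2})$ with $\operatorname{Re}s>0$.*

*Proof.* Write $\Lambda=\Lambda_k$ and $s=-ik\mu$. We must solve $(U-\mu)\Lambda_k\phi=\Theta'\phi$ with $\operatorname{Im}\mu>0$.

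**Step 1. A neutral mode.** By (6.3), $\Theta'$ vanishes at $x=\frac16$ and $x=\frac56$. At both points $U=U_*:=\frac5{36}$. The function $\mathcal K=\Theta'/(U-U_*)$ is smooth in $(0,1)$ and belongs to $L^p$ for all finite $p$.

In the variable $t=(x-\frac12)^2$ we have $U-U_*=\frac19-t$ and $\Theta'=\frac2\pi\log(2\cos\pi\sqrt t)$. The product formula for the cosine shows that $\Theta'$ is concave in $t$. So $\mathcal K$ increases with $t$, and
$$\mathcal K\ge\mathcal K|_{t=0}=\frac{18\log2}\pi>\pi .$$
The lowest eigenvalue of $\Lambda_k-\mathcal K$ is therefore negative at $k=0$. It is positive for large $k$, so it vanishes at some $k_0>0$.

The operator $\Lambda_{k_0}^{-1}$ has a positive kernel. Apply the Perron–Frobenius theorem to $\mathcal K^{1/2}\Lambda_{k_0}^{-1}\mathcal K^{1/2}$. It shows that the null space of $\Lambda_{k_0}-\mathcal K$ is spanned by one function $\phi_0\in H_0^1\subset C^{1/2}$, positive in $(0,1)$.

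**Step 2. Perturbation.** Let $k=k_0-\epsilon$ and $\mu=U_*+\epsilon\zeta$, with $\zeta$ in a compact subset of the upper half-plane. The equation reads
$$(\Lambda_{k_0}-\mathcal K)\phi=P\phi,\qquad P=\Lambda_{k_0}-\Lambda_k+\frac{\epsilon\zeta\mathcal K}{U-\mu}.$$
Here $\Lambda_{k_0}-\Lambda_k=\epsilon k_0\Lambda_{k_0}^{-1}+O(\epsilon^2)$ on $L^2$, and the last term of $P$ has $L^{4/3}$ norm $O(\epsilon^{3/4})$. In one dimension $\mathcal D(\Lambda^{1/2})\subset L^8$, so $P$ is $O(\epsilon^{3/4})$ as a form on this space.

Solving for the component of $\phi$ orthogonal to $\phi_0$ reduces the problem to a scalar equation $(P\phi_0,\phi_0)+O(\epsilon^{3/2})=0$, holomorphic in $\zeta$. By the Plemelj formula, $\int\mathcal K\phi_0^2(U-\mu)^{-1}dx$ converges uniformly in $\zeta$ to a number $\Gamma$ with
$$\operatorname{Im}\Gamma=\pi\sum_{x\in\{1/6,\,5/6\}}\frac{\mathcal K\phi_0^2}{|U'|}>0 .$$
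After division by $\epsilon$, the scalar equation converges to $k_0(\Lambda_{k_0}^{-1}\phi_0,\phi_0)+\zeta\Gamma=0$. Its root lies in the upper half-plane. Hurwitz's theorem gives such a root for small $\epsilon>0$. ∎

*Proof of Theorem 6.1.* By Lemma 4.3 it is enough to find an unstable eigenvalue. If the claim fails, there are parameters with $\delta_n\to0$, $G_n\to\infty$ and $B_n\to B_\infty\in[0,\infty]$ for which no such eigenvalue exists.

Take $k$ from Lemma 6.2 with $B=B_\infty$ if $B_\infty<\infty$, and from Lemma 6.3 otherwise. Choose integers $m_n$ with $m_n\delta_n\to k$. We apply Lemma B.1 on a disk compactly contained in $\{\operatorname{Re}s>0\}$ that contains the limiting eigenvalue and a large real number. The index $n$ is dropped from the parameters.

**Step 1. The case $B_\infty<\infty$.** Here $g\to\infty$. Testing (6.2) with $\tilde\sigma$ and $-\tilde\psi$ gives the form
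$$
\begin{aligned}
\mathfrak a_n={}&(a\sigma-\tau\psi,\tilde\sigma)-\big(a\Delta\psi+2ik\rho^{-2}(\psi-\nu\sigma)+B^2\tau\chi,\tilde\psi\big)\\
&+g^{-1}\big[(\Lambda\sigma+\Delta\psi,\tilde\sigma)+\nu(\Delta\psi,\Delta\tilde\psi)-B^2(\nabla\chi,\nabla\tilde\psi)\big].
\end{aligned}
$$
Take $\mathcal Y=H^{-1}\times L^2$ and $\mathcal X_n=\mathcal D(\Lambda^{1/2})\times H_0^2$, with
$$\|(\sigma,\psi)\|_n^2=\|\sigma\|^2+\|\psi\|_{H^1}^2+g^{-1}\big(\|\Lambda^{1/2}\sigma\|^2+\|\psi\|_{H^2}^2\big).$$
We have $\operatorname{Re}(a\sigma,\sigma)=\operatorname{Re}s\,\|\sigma\|^2$ and
$$-\operatorname{Re}(a\Delta\psi,\psi)\ge\operatorname{Re}s\,\|\nabla\psi\|^2-C\|\psi\|\|\psi'\|.\tag{6.4}$$
The other terms of the first line are bounded by $C(\|\sigma\|+\|\psi\|)\|\psi\|_{L^\infty}$, and $\|\psi\|_{L^\infty}\le\epsilon\|\psi'\|+C_\epsilon\|\psi\|$. The two indefinite terms of the second line are $O(g^{-1/2})\|(\sigma,\psi)\|_n^2$. This proves (a).

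For a bounded sequence and test functions in $C_c^\infty$, the second line is $O(g^{-1/2})$. Weak compactness then gives (b), with $\mathcal X_\infty=L^2\times H_0^1$ and the problem of Lemma 6.2 as the limit.

**Step 2. The case $B_\infty=\infty$.** Now $gB^2\to\infty$, but $g$ itself may behave arbitrarily. Use the unknowns $\phi=\Lambda^{-1}\sigma$ and $\xi=\psi/B$, so that $\chi=\phi-B\xi$. Test (6.2) with $\tilde\phi$ and $-\tilde\xi/B$, and put $\tilde\chi=\tilde\phi-B\tilde\xi$. The sum is
$$
\begin{aligned}
\mathfrak a_n={}&(a\Lambda\phi-\tau\phi,\tilde\phi)+(\tau\chi,\tilde\chi)-\big(a\Delta\xi+2ik\rho^{-2}(\xi-\nu B^{-1}\Lambda\phi),\tilde\xi\big)\\
&+g^{-1}\big[(\nabla\chi,\nabla\tilde\chi)+\nu(\Delta\xi,\Delta\tilde\xi)\big].
\end{aligned}
$$
Take $\mathcal Y=L^2\times L^2$ and $\mathcal X_n=H_0^1\times H_0^2$, with
$$\|(\phi,\xi)\|_n^2=\|\Lambda^{1/2}\phi\|^2+\|\xi\|_{H^1}^2+g^{-1}\big(\|\chi\|_{H^1}^2+\|\xi\|_{H^2}^2\big).$$
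Since $\tau$ is purely imaginary, the terms containing it do not contribute to the real part of the quadratic form. Estimate (2.2), whose proof also applies at $\delta=0$, gives $\operatorname{Re}(a\Lambda\phi,\phi)\ge c\|\Lambda^{1/2}\phi\|^2-C\|\phi\|^2$. The coupling term is at most $CB^{-1}\|\phi\|\|\xi\|_{H^1}$. Together with (6.4), this proves (a).

To check (b), take a bounded sequence solving $\mathfrak a_n((\phi_n,\xi_n),\cdot)=(f_n,\cdot)_{\mathcal Y}$ with $f_n\rightharpoonup f=(f^1,f^2)$. A subsequence converges weakly in $\mathcal D(\Lambda^{1/2})\times H_0^1$, and strongly in $\mathcal Y$, to some $(\phi,\xi)$. Let $\eta\in C_c^\infty(0,1)$.

First test with $(0,B^{-2}\eta)$, for which $\tilde\chi=-\eta/B$. The term $(\tau\chi_n,\tilde\chi)$ tends to $(\tau\xi,\eta)$, and all other terms are $O(B^{-1}+(gB^2)^{-1/2})$. Hence $\tau\xi=0$, and so $\xi=0$.

Then test with $(\eta,\eta/B)$, for which $\tilde\chi=0$. With errors of the same size, we obtain $(a\Lambda\phi-\tau\phi,\eta)=(f^1,\eta)$ in the limit. This is (b), with $\mathcal X_\infty=\mathcal D(\Lambda^{1/2})\times\{0\}$ and the problem of Lemma 6.3 as the limit.

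**Step 3. Conclusion.** Both limit forms are coercive for large real $s$, so (c) holds. By Lemma B.1, for large $n$ system (6.2) has a nonzero weak solution with $\operatorname{Re}s>0$. The equations give $\sigma\in H_0^1$ and $\psi\in H^4$. So $gs$ is an unstable eigenvalue of $L$, a contradiction. ∎

The loss of stability produces sustained convection.

**Theorem 6.4 (Rotating Waves).** *Let $\delta\le\delta_0$ and $B>0$. There is $V_*$ with $c_0\le BV_*\le2C_0$, and there are voltages $V_n\to V_*$, at which (1.1) has non-axisymmetric solutions that are steady in a uniformly rotating frame. Their profiles converge in $\mathcal D$ to the conduction state at $V_*$.*

*Proof.* Let $\partial_\vartheta$ be the generator of rotations on $X$. We seek small nonzero solutions of
$$(L_V+\mu\partial_\vartheta)w+b(w,w)=0,\qquad\mu\in\mathbb R,\tag{6.5}$$
where $L_V$ is affine in $V$. For axisymmetric $w$ we have $b(w,w)=0$ and $L_Vw=L_0w$, and $L_0$ is invertible by Theorem 4.2. So nonzero solutions of (6.5) are not axisymmetric.

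**Step 1. The parameter rectangle.** Consider the set of $V\ge0$ for which $L_V$ has eigenvalues $\lambda,\lambda'$ with $\lambda+\lambda'=0$. Locally it is the zero set of the analytic function $\prod_{i,j}(\lambda_i+\lambda_j)$, where the product runs over the eigenvalues in a large disk. By Theorem 4.2 it contains no small $V$, so it is discrete.

We can therefore choose $V_1$ with $C_0\le BV_1\le2C_0$ such that $L_{V_1}$ has no eigenvalue on the imaginary axis. Let $\mu_1$ exceed the modulus of every eigenvalue with $\operatorname{Re}\lambda\ge0$ for $V\le V_1$. Put $\mathcal R=[0,V_1]\times[-\mu_1,\mu_1]$.

**Step 2. Reduction.** Let $X_1$ be the span of the eigenfunctions of $S$ with nonzero angular mode and eigenvalue at most $\kappa$. Let $X_2$ be the closed span of the remaining eigenfunctions with nonzero angular mode. We have $\operatorname{Re}(\partial_\vartheta w,Sw)=0$. For large $\kappa$, inequality (4.3) thus shows that the compression of $L_V+\mu\partial_\vartheta-\lambda$ to $X_2$ is invertible whenever $(V,\mu)\in\mathcal R$ and $\operatorname{Re}\lambda\ge0$.

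The implicit function theorem reduces (6.5) near $w=0$ to a smooth equivariant equation $f(V,\mu,z)=0$ on $X_1$. We identify $X_1$ with $\mathbb C^n$ through the Fourier coefficients with $m\ge1$. The derivative at $z=0$ is $\bigoplus_m\mathsf M_m(V,-im\mu)$, where $\mathsf M_m(V,\lambda)$ is the Schur complement of $L_V-\lambda$ on mode $m$. The function $\det\mathsf M_m$ is holomorphic for $\operatorname{Re}\lambda\ge0$ and vanishes exactly at the eigenvalues of that mode.

**Step 3. Winding numbers.** By Step 1, $\det\mathsf M_m(V,-im\mu)\ne0$ on $\partial\mathcal R$. Also $\det\mathsf M_m(V,\lambda)\neq0$ on the right semicircle $|\lambda|=m\mu_1$ for all $V\le V_1$. Orient $\partial\mathcal R$ suitably, in the same way for all $m$. By the argument principle, the winding number of $\det\mathsf M_m(V,-im\mu)$ is the number of zeros in the right half-plane at $V_1$ minus that number at $V=0$.

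The latter is zero, and the former is positive for some $m$ by Theorem 6.1. Lemma C.1 gives arbitrarily small nonzero solutions with $(V,\mu)\in\mathcal R$. Their voltages satisfy $BV>c_0$ by Theorem 4.2, and a subsequence of them converges. ∎

## Appendix A. Proof of Proposition 3.1: Trace Asymptotics

Fix $z>0$ and $n\ge4$. Constants may depend on both. Extend $K=K(z)$ by zero to $L^2(\mathbb R^2)$. Choose $\Psi\in C_c^\infty$ supported in the unit disk with $\|\Psi\|=1$, and set
$$\Psi_{y,\xi}(x)=h^{-1/2}\,\Psi\big((x-y)/\sqrt h\big)\,e^{ix\cdot\xi/h}.$$

**Step 1. Interior wave packets.** Fix $y\in\Omega$ and $\xi\ne0$. For small $h$ the packet is supported in $\Omega$. On the packet and its scaled derivatives, $h\nabla$ acts as $i\xi$ up to $O(\sqrt h)$ in $L^2$. Write
$$\nabla\varphi(y)=\alpha\,i\xi^\perp+\alpha'\,i\xi,\qquad\alpha=-i\,\xi^\perp\cdot\nabla\varphi(y)/|\xi|^2,$$
and let $v_0=h\nabla^\perp\Psi_{y,\xi}\in\mathcal D(A)$. Since $\mathbb P$ annihilates gradients,
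$$\mathbb P(\Psi_{y,\xi}\nabla\varphi)=\alpha v_0+o(1),\qquad(z+\beta+h^2A)v_0=(z+|\xi|^2)v_0+o(1).$$
The operator $h\nabla^\perp\cdot(z+\beta+h^2A)^{-1}$ is uniformly bounded. Moreover $h\nabla^\perp\cdot v_0=-|\xi|^2\Psi_{y,\xi}+o(1)$, and $\|h^2\Lambda\Psi_{y,\xi}\|=h^2\|\nabla\Psi_{y,\xi}\|=O(h)$. It follows that
$$K\Psi_{y,\xi}=\kappa(y,\xi)\Psi_{y,\xi}+o(1),\qquad\kappa(y,\xi)=\frac{i\,\xi^\perp\cdot\nabla\varphi(y)}{z(z+|\xi|^2)}.$$
Because $K$ is uniformly bounded, $(K^n\Psi_{y,\xi},\Psi_{y,\xi})\to\kappa^n$.

**Step 2. Summation.** For $r\ge1$ define
$$P_r=(2\pi h)^{-2}\int_{\mathbb R^2}\int_{|\xi|<r}(\,\cdot\,,\Psi_{y,\xi})\Psi_{y,\xi}\,d\xi\,dy .$$
The quantity $(K^n\Psi_{y,\xi},\Psi_{y,\xi})$ is bounded and vanishes when $\operatorname{dist}(y,\Omega)>\sqrt h$. By dominated convergence,
$$h^2\operatorname{Tr}(K^nP_r)\to(2\pi)^{-2}\int_\Omega\int_{|\xi|<r}\kappa^n\,d\xi\,dy .$$

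By Plancherel's theorem, $P_r$ is the Fourier multiplier with symbol
$$k\mapsto(2\pi)^{-2}\int_{|hk-\sqrt h\eta|<r}|\hat\Psi(\eta)|^2d\eta .$$
This symbol lies in $[0,1]$ and equals $1-O(h)$ for $|hk|\le r/2$. Hence $\|(I-P_r)f\|\le\frac2r\|h\nabla f\|+Ch\|f\|$.

From (3.1) we have $K^*f=\nabla\varphi\cdot v+O(h)\|f\|$, where $v\in H_0^1$ and $\|v\|+\|h\nabla v\|\le C\|f\|$. So $\|K(I-P_r)\|\le C(r^{-1}+h)$. Since $n-1\ge3$, estimate (3.2) gives
$$h^2|\operatorname{Tr}K^n(I-P_r)|\le h^2\|K^{n-1}\|_{\mathcal S_1}\|K(I-P_r)\|\le C(r^{-1}+h).$$
Letting $r\to\infty$, we conclude that $h^2\operatorname{Tr}K^n\to(2\pi)^{-2}\int_\Omega\int_{\mathbb R^2}\kappa^n\,d\xi\,dy$.

**Step 3. The integral.** It vanishes by symmetry when $n$ is odd. For $n=2m$, polar coordinates and the beta integral give
$$\int_{\mathbb R^2}\frac{\xi_1^{2m}\,d\xi}{(z+|\xi|^2)^{2m}}=\frac{2\pi}{4^m}\binom{2m}m\cdot\frac{z^{1-m}}2\,\frac{m!\,(m-2)!}{(2m-1)!}=\frac{2\pi z^{1-m}}{4^m(m-1)} .$$
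This yields the stated limit. ∎

## Appendix B. Persistence of Eigenvalues

The following lemma is a version of the standard compactness argument for spectral convergence.

Let $O\subset\mathbb C$ be open and connected, and let $\mathcal Y$ be a Hilbert space. For $n\in\mathbb N\cup\{\infty\}$, let $(\mathcal X_n,\|\cdot\|_n)$ be a Hilbert space compactly embedded in $\mathcal Y$. Let $\mathfrak a_n(s)$ be a bounded sesquilinear form on $\mathcal X_n$, holomorphic in $s\in O$. We call $s$ an eigenvalue if $\mathfrak a_n(s)(w,\cdot)=0$ for some $w\ne0$.

**Lemma B.1.** *Assume the following.*

*(a) Uniformly in $n$ and $s$, we have $\|w\|_{\mathcal Y}\le C\|w\|_n$ and $\operatorname{Re}\mathfrak a_n(s)(w,w)\ge c\|w\|_n^2-C\|w\|_{\mathcal Y}^2$.*

*(b) Suppose that, for fixed $s$ and along a subsequence, $\|w_n\|_n$ is bounded and $\mathfrak a_n(s)(w_n,\cdot)=(f_n,\cdot)_{\mathcal Y}$ with $f_n\rightharpoonup f$. Then a further subsequence converges in $\mathcal Y$ to some $w\in\mathcal X_\infty$ with $\mathfrak a_\infty(s)(w,\cdot)=(f,\cdot)_{\mathcal Y}$.*

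*(c) Some point of $O$ is not an eigenvalue of $\mathfrak a_\infty$.*

*If $\mathfrak a_\infty$ has an eigenvalue $s_*\in O$, then $\mathfrak a_n$ has an eigenvalue in $O$ for all large $n$.*

*Proof.* With $C$ as in (a), let $T_n(s)f$ be the solution $w$ of $\mathfrak a_n(s)(w,\cdot)+C(w,\cdot)_{\mathcal Y}=C(f,\cdot)_{\mathcal Y}$. These operators are compact on $\mathcal Y$, holomorphic in $s$ and uniformly bounded. The eigenvalues are the points where $I-T_n(s)$ is not invertible.

By (b), $f_n\rightharpoonup f$ implies $T_n(s)f_n\to T_\infty(s)f$. Since $T_\infty(s)$ is compact, $T_n(s)\to T_\infty(s)$ in norm. Cauchy's estimates make the convergence locally uniform.

By (c) and the analytic Fredholm theorem, $I-T_\infty$ is invertible on a small circle around $s_*$. So $(I-T_n)^{-1}$ is uniformly bounded on that circle for large $n$. Suppose there is no eigenvalue inside it along a subsequence. The maximum principle then bounds $(I-T_n(s_*))^{-1}$ uniformly, so $I-T_\infty(s_*)$ is injective. This is a contradiction. ∎

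## Appendix C. A Topological Lemma

The next statement is a known case of topological Hopf bifurcation [6, 16]. We include a short proof. Let the circle act on $\mathbb C^n$ by $z_j\mapsto e^{im_jt}z_j$ with integers $m_j\ge1$, and let $\mathcal R$ be a closed rectangle.

**Lemma C.1.** *Let $f(p,z)\in\mathbb C^n$ be smooth and equivariant for $p\in\mathcal R$ and small $z$, with $f(p,0)=0$. Suppose that $D_zf(p,0)$ is invertible on $\partial\mathcal R$. Suppose also that the determinants of its blocks of equal weight have nonnegative winding numbers along $\partial\mathcal R$, not all zero. Then, for each small $\epsilon>0$, $f$ has a zero with $|z|=\epsilon$.*

*Proof.* Let $\Sigma=\{|z|=\epsilon\}$, and let $Y$ be the generator of the action. The invariant one-form
$$\alpha=\frac{\sum_j\operatorname{Im}(\bar z_j\,dz_j)}{\sum_jm_j|z_j|^2}$$
satisfies $\alpha(Y)=1$, $\iota_Yd\alpha=0$ and $(d\alpha)^n=0$. The form $\alpha\wedge(d\alpha)^{n-1}$ is a volume form on $\Sigma$.

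For a family $F$ of equivariant maps $\Sigma\to\mathbb C^n\setminus\{0\}$, put $\tilde\alpha=F^*\alpha$ on the product of the parameter space with $\Sigma$, and set
$$\Xi=\alpha\wedge\tilde\alpha\wedge\Upsilon,\qquad\Upsilon=\sum_{j=0}^{n-1}(d\alpha)^j\wedge(d\tilde\alpha)^{n-1-j}.$$
For a two-parameter family, $(\tilde\alpha-\alpha)\wedge d\alpha\wedge\Upsilon$ has top degree and is annihilated by $\iota_Y$, so it vanishes. Hence $d\Xi=\alpha\wedge((d\alpha)^n-(d\tilde\alpha)^n)=0$. By Stokes' theorem, $\int_{\partial\mathcal R\times\Sigma}\Xi$ is invariant under equivariant homotopy, and it is zero if $F$ extends to such a family over $\mathcal R$.

For small $\epsilon$, the restriction of $f$ to $\partial\mathcal R\times\Sigma$ is homotopic to its linear part. Loops of invertible complex matrices are classified by the winding number of the determinant. So this restriction is homotopic to a loop $z\mapsto(e^{il_jt}z_j)$ with integers $l_j\ge0$, not all zero. For this loop,
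$$\tilde\alpha=\alpha+\eta\,dt,\qquad\eta=\frac{\sum_jl_j|z_j|^2}{\sum_jm_j|z_j|^2},\qquad\Xi=n\eta\,\alpha\wedge dt\wedge(d\alpha)^{n-1}.$$
The integral of $\Xi$ is nonzero, so $f$ must vanish somewhere on $\mathcal R\times\Sigma$. ∎
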